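\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\triv}{triv}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ot}{\otimes}
\newcommand{\unit}{\mathbf{1}}
\renewcommand{\O}{\mathscr{O}}

\title[Finite generation for homotopy commutative algebras]{Cohomological finite generation for group schemes acting on homotopy commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

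\begin{document}

\begin{abstract}
We determine the affine group schemes $G$, in positive characteristic, for which cohomological finite generation extends to homotopy commutative algebras.  The property in question is that $\HH^\ast(G,A)$ be finitely generated whenever $G$ acts on an algebra $A$ with finitely generated cohomology.  For $\E_\infty$-algebras it holds exactly when the identity component of $G$ is linearly reductive.  For $\E_n$-algebras, with $2\leq n<\infty$, it holds exactly when $G$ is linearly reductive.  So the theorems of Friedlander--Suslin and Touz\'e--Van der Kallen have no $\E_\infty$ version, and the theorem of Evens has no $\E_n$ version.  As a corollary, there is no Evens norm for actions of $\alpha_p$ on $\E_\infty$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, and $G$ an affine group scheme of finite type over $k$.  We begin with some terminology.  One says that $G$ has \emph{cohomological finite generation} if $H^\ast(G,A)$ is a finitely generated algebra for each finitely generated commutative $G$-algebra $A$.  For $2\leq n\leq\infty$, we say that $G$ has \emph{cohomological finite generation for $\E_n$-algebras} if
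\[
H^\ast(A)\text{ finitely generated}\ \Longrightarrow\ \HH^\ast(G,A)\text{ finitely generated}
\]
for each $G$-equivariant $\E_n$-algebra $A$ with cohomology in non-negative degrees.  Here $\HH^\ast(G,A)$ is the cohomology of the derived invariants.

Finite groups have cohomological finite generation by Evens and Venkov \cite{evens61,venkov59}, finite group schemes have it by Friedlander and Suslin \cite{friedlandersuslin97}, and reductive groups have it by Touz\'e and Van der Kallen \cite{touzevanderkallen10}.  In applications, however, the coefficients are often an algebra of cochains, and such an algebra commutes only up to homotopy.  Cochains on a space or a stack form an $\E_\infty$-algebra.  Derived endomorphisms of the unit in a tensor category form an $\E_2$-algebra, or an $\E_3$-algebra when the category is braided.  One would therefore like to know if the above theorems hold for such coefficients.

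There are positive results under additional hypotheses.  Negron proves finite generation for a finite group scheme acting on an \emph{equivariantly formal} dg algebra \cite[Theorem 6.4]{negron}.  Pol and Williamson treat trivial actions of compact Lie groups on complex orientable Noetherian ring spectra \cite[Corollary 4.5]{polwilliamson}.  For a finite group acting on an $\E_\infty$-algebra over $k$, the norm argument of Evens still applies.  We answer the general question, for all $G$ and all $n$.

\begin{theoremA}[\ref{thm:main}]
Let $G$ be an affine group scheme of finite type over $k$.
\begin{enumerate}
\item $G$ has cohomological finite generation for $\E_\infty$-algebras if and only if its identity component $G^0$ is linearly reductive.
\item For $2\leq n<\infty$, $G$ has cohomological finite generation for $\E_n$-algebras if and only if $G$ is linearly reductive.
\end{enumerate}
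Whenever the property fails, there is a counterexample $A$ for which $\HH^\ast(G,A)$ is not Noetherian even modulo nilpotents.  In case \textup{(1)} one can also take $H^\ast(A)$ to be concentrated in even degrees.
\end{theoremA}

In particular the $\E_\infty$ statement is false for $\operatorname{SL}_2$ and for each of its Frobenius kernels, and the $\E_n$ statement is false for the cyclic group $C_p$ at each finite $n$.  In contrast, all of these groups have finite generation for \emph{strictly} commutative dg algebras (Proposition \ref{prop:strict}).

Evens' proof of finite generation rests on his multiplicative norm \cite{evens61,evens63}.  For finite group schemes there is a norm on ordinary commutative algebras, recently developed by Karagiannis and Symonds \cite{karagiannissymonds}.  Any cohomological version of it should at least lift some power of each even invariant class in $H^\ast(A)$ to $\HH^\ast(G,A)$.  This cannot be done.

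\begin{corollary}\label{cor:norm}
There is an $\alpha_p$-equivariant $\E_\infty$-algebra $A$, with finitely generated cohomology concentrated in even degrees, and an invariant class in $H^\ast(A)$ which has no positive power in the image of $\HH^\ast(\alpha_p,A)\to H^\ast(A)$.
\end{corollary}

\begin{proof}
Take $A$ as in Proposition \ref{prop:even}, and $x\in H^\ast(A)$ a lift of $z$.  Then $x^p$ is invariant, and no positive power of $z$ lies in $k\oplus wk[z,w]$.
\end{proof}

\begin{remark}
Our examples are not produced from finite tensor categories, and they do not decide the finite generation conjecture of Etingof and Ostrik \cite{etingofostrik04}.  They do show that finite generation for the $C_p$-equivariantization of a braided category cannot be deduced from the $\E_3$-structure and finite generation of the original cochain algebra alone.
\end{remark}

\begin{remark}
Equivariant formality can fail in quite elementary situations.  Take $p=2$, and let the generator $\sigma$ of $C_2$ act on $Z=k[\![a,b,c]\!]$ by $a\leftrightarrow b$ and $c\mapsto c+ab$.  In the bar complex for $k\ot^{\rm L}_Zk$ we have
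\[
(1+\sigma)[c]=d[a|b]\quad\text{and}\quad(1+\sigma)[a|b]=[a|b]+[b|a].
\]
The last cycle represents $a\wedge b$, which spans a trivial summand in $\operatorname{Tor}_2^Z(k,k)$.  So $d_2[c]\neq 0$ in the hypercohomology spectral sequence, and $k\ot^{\rm L}_Zk$ is not equivariantly formal.  Thus \cite[Lemma 3.1]{negron} needs a further hypothesis, such as linearity of the action.  Nothing below depends on that lemma.
\end{remark}

\subsection{Approach via strict classes and equalizers}

Consider the two families of maps from the affine line to itself
\[
y\mapsto y^2\quad\text{and}\quad y\mapsto y^2+ty.
\]
At $t=0$ they agree, so that every function on the target has equal pullbacks.  At $t\neq 0$ the first map is ramified at the origin and the second is not, and only the constants have equal pullbacks.  Such behavior is familiar from the study of finite correspondences \cite{bealswetherellzieve09,kollar12}.

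We take the parameter $t$ to be a cohomology class of the group.  Such a class vanishes when the action is forgotten, but can be non-nilpotent in the derived invariants.  The homotopy equalizer $A$ of the two maps then has the cohomology of the special fiber $t=0$, while $\HH^\ast(G,A)$ sees the whole family.

For this to make sense we need more than a cohomology class.  We need an $\E_n$-map out of the polynomial ring $k[t]$, which we call a \emph{strict class}.  In Section \ref{sect:strict} we construct one for $\alpha_p$ at $n=\infty$, by an instance of the familiar principle that purity implies formality.  We construct one for $C_p$ at each finite $n$ from a theorem of Burklund \cite{burklund}, at the cost of a finite-dimensional coefficient algebra.  The equalizers are analyzed in Section \ref{sect:equalizers}, and the theorem is proved in Section \ref{sect:main}.

\section{Homotopical generalities}

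Throughout, group schemes are affine and of finite type over $k$, and $\ot=\ot_k$.  Gradings are cohomological, and $2\leq n\leq \infty$.  Our reference for $\E_n$-algebras is \cite{lurieHA}.

\subsection{Equivariant $\E_n$-algebras}

We write $\mathscr{D}(G)$ for the derived $\infty$-category of rational $G$-representations, with its symmetric monoidal structure $\ot$, and $\mathscr{D}(k)$ for that of the trivial group.  A \emph{$G$-equivariant $\E_n$-algebra} is an $\E_n$-algebra in $\mathscr{D}(G)$ with no cohomology in negative degrees.  We have symmetric monoidal functors
\[
\triv:\mathscr{D}(k)\to\mathscr{D}(G)\quad\text{and}\quad U:\mathscr{D}(G)\to\mathscr{D}(k),
\]
which impose the trivial action and forget the action, and $U\circ\triv\simeq id$.  The right adjoint to $\triv$ is denoted $\RG(G,-)$, and $\HH^\ast(G,-)$ is its cohomology.  As $n\geq 2$, both $H^\ast(A)$ and $\HH^\ast(G,A)$ are graded commutative.

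A commutative algebra $S$, graded in even non-negative degrees, is regarded as a dg algebra with vanishing differential, and so as an $\E_\infty$-algebra.  We write $S$ also for $\triv(S)$.  Rational cohomology commutes with direct sums, so that
\begin{equation}\label{eq:kunneth}
\HH^\ast(G,S\ot L)=S\ot\HH^\ast(G,L)
\end{equation}
as algebras, for any equivariant $\E_n$-algebra $L$.  We note that $\triv$ is not full.  A map in $\mathscr{D}(G)$ between objects with trivial action can involve higher cohomology classes of $G$.

Limits of $\E_n$-algebras are computed on underlying objects \cite[\S 3.2.2]{lurieHA}.  So a homotopy pullback, or equalizer, $A$ has a Mayer--Vietoris sequence on cohomology and on hypercohomology.  These are sequences of modules over $H^\ast(A)$ and $\HH^\ast(G,A)$ respectively.

\subsection{Change of groups}

The right adjoint to a symmetric monoidal functor is lax symmetric monoidal, and the adjunction lifts to $\E_n$-algebras \cite[\S 7.3.2]{lurieHA}.  We apply this to restriction, inflation, and extension of scalars.

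\begin{lemma}\label{lem:induce}
Let $k'/k$ be a finite field extension, $F\subset G_{k'}$ a finite subgroup scheme, and $A$ an $F$-equivariant $\E_n$-algebra over $k'$ with finitely generated cohomology.  Then there is a $G$-equivariant $\E_n$-algebra $B$ over $k$, with finitely generated cohomology, for which $\HH^\ast(G,B)\cong\HH^\ast(F,A)$ as rings.  If $H^\ast(A)$ is concentrated in even degrees then so is $H^\ast(B)$.
\end{lemma}

\begin{proof}
Let $B$ be the image of $A$ under the right adjoint to $\mathscr{D}(G)\to\mathscr{D}(G_{k'})\to\mathscr{D}(F)$.  The identification of hypercohomology follows by composing adjoints.  Since $F$ is finite, induction from $F$ is exact \cite[I.5.13]{jantzen03}, and therefore
\[
H^\ast(B)=\big(\O(G_{k'})\ot_{k'}H^\ast(A)\big)^F.
\]
The algebra in parentheses is finite over its even part, which is commutative and finitely generated.  So its invariants under the finite group scheme $F$ are finitely generated over $k'$, and hence over $k$.
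\end{proof}

\subsection{The hypercohomology spectral sequence}

An equivariant algebra $A$ has a first quadrant multiplicative spectral sequence
\[
E_2^{\ast,\ast}=H^\ast(G,H^\ast(A))\ \Rightarrow\ \HH^\ast(G,A).
\]
We use the following standard criterion (cf.\ \cite[Lemma 1.6]{friedlandersuslin97}).

\begin{lemma}\label{lem:ss}
If $E_2$ is a finite module over a finitely generated bigraded subalgebra of permanent cycles, then $\HH^\ast(G,A)$ is finitely generated.
\end{lemma}

\begin{proof}
The subalgebra is Noetherian, so the subquotient $E_\infty$ is finite over it.  Thus $E_\infty$ is a finitely generated algebra.  The filtration on $\HH^\ast(G,A)$ is finite in each degree, so lifts of generators for $E_\infty$ generate $\HH^\ast(G,A)$.
\end{proof}

\section{Cases in which finite generation holds}

The results of this section are direct applications of known methods.  We include them in order to complete the classification.

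\subsection{Strictly commutative algebras}

\begin{theorem}[\cite{evens61,friedlandersuslin97,touzevanderkallen10}]\label{thm:cfg}
Let $G$ be a finite group scheme or a reductive group, and $S$ a finitely generated commutative $G$-algebra.  Then $H^\ast(G,S)$ is a finitely generated algebra, and $H^\ast(G,M)$ is finite over it for each equivariant $S$-module $M$ which is finite over $S$.
\end{theorem}

\begin{proposition}\label{prop:strict}
Let $G$ be as in Theorem \ref{thm:cfg}, and let $A$ be a strictly graded commutative dg algebra in $\Rep(G)$.  If $H^\ast(A)$ is finitely generated and non-negatively graded, then $\HH^\ast(G,A)$ is finitely generated.
\end{proposition}

\begin{proof}
The even cocycles in $A$ form a commutative $G$-algebra.  By local finiteness of the action, it contains a finitely generated, non-negatively graded, $G$-subalgebra $S$ over which $H^\ast(A)$ is finite.  The inclusion $S\to A$ is a map of dg $G$-algebras, and the spectral sequence for $S$ degenerates.  So the image of $H^\ast(G,S)$ consists of permanent cycles.  Now apply Theorem \ref{thm:cfg} and Lemma \ref{lem:ss}.
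\end{proof}

\subsection{Linearly reductive groups and norms}

\begin{proposition}\label{prop:positive}
If $G$ is linearly reductive then it has cohomological finite generation for $\E_n$-algebras, for all $n$.  If $G^0$ is linearly reductive then $G$ has cohomological finite generation for $\E_\infty$-algebras.
\end{proposition}

\begin{proof}
For linearly reductive $G$ we have $\HH^\ast(G,A)=H^\ast(A)^G$.  This algebra is finitely generated, by Hilbert's theorem applied to the even part of $H^\ast(A)$ and to the odd part as a module.

For the second claim we may extend scalars and take $k$ algebraically closed.  Then $\pi=G/G^0$ is a finite group, and $B=A^{G^0}$ is a $\pi$-equivariant $\E_\infty$-algebra with $\HH^\ast(\pi,B)=\HH^\ast(G,A)$.  Its cohomology is finitely generated by the first claim.

We have $\mathscr{D}(\pi)=\Fun(B\pi,\mathscr{D}(k))$, and coproducts of $\E_\infty$-algebras are tensor products.  So the forgetful functor on $\E_\infty$-algebras has left adjoint $(-)^{\ot\pi}$, with the permutation action.  Let $\mu:(UB)^{\ot\pi}\to B$ be the counit.  For a class $x:k[-2m]\to UB$ we form the equivariant map
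\[
k[-2m|\pi|]\simeq k[-2m]^{\ot\pi}\xrightarrow{\ x^{\ot\pi}\ }(UB)^{\ot\pi}\xrightarrow{\ \mu\ }B.
\]
The first equivalence holds because the tensor power is concentrated in one degree, and permutations of even shifts introduce no signs.  We obtain a class in $\HH^\ast(\pi,B)$ which lifts $\prod_{\gamma\in\pi}\gamma x$.  In particular $x^{|\pi|}$ is a permanent cycle whenever $x$ is invariant.

Choose even invariant classes $x_1,\dots,x_r$ over which $H^\ast(B)$ is finite, and let $S$ be the subalgebra generated by the $x_i^{|\pi|}$.  The image of $H^\ast(\pi,S)=H^\ast(\pi,k)\ot S$ in $E_2$ consists of permanent cycles, and $E_2$ is finite over it by Theorem \ref{thm:cfg}.  So Lemma \ref{lem:ss} applies.
\end{proof}

\section{Strict classes for $\alpha_p$ and $C_p$}
\label{sect:strict}

\begin{definition}\label{def:strict}
Let $F$ be a finite group scheme.  A \emph{strict $\E_n$-class} for $F$ is a map of $F$-equivariant $\E_n$-algebras $\epsilon:k[t]\to L$, with $t$ of positive even degree, such that
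\begin{enumerate}
\item[(a)] $H^\ast(L)$ is finite-dimensional, and $t$ maps to zero in $H^\ast(L)$, and
\item[(b)] the image $\tau$ of $t$ in $\HH^\ast(F,L)$ is not nilpotent.
\end{enumerate}
\end{definition}

In (b) we view $t$ as a class in $\HH^\ast(F,k[t])$ via \eqref{eq:kunneth}.

\subsection{The group $\alpha_p$}

\begin{proposition}\label{prop:alpha}
The group scheme $\alpha_p$ admits a strict $\E_\infty$-class with $L=k$ and $\deg(t)=2$.
\end{proposition}

\begin{proof}
The $\E_\infty$-algebra $\RG(\alpha_p,k)$ is the totalization of the cosimplicial commutative algebra $\O(\alpha_p)^{\ot\bullet}$.  Give the primitive generator of $\O(\alpha_p)=k[x]/(x^p)$ weight $1$.  Then $\RG(\alpha_p,k)=\bigoplus_{j\geq 0}C_j$ underlies an $\E_\infty$-algebra in weight graded objects of $\mathscr{D}(k)$.  Its cohomology is
\[
H^\ast(\alpha_p,k)=k[\tau]\oplus k[\tau]\lambda,
\]
where $\lambda$ has degree $1$ and weight $1$, and $\tau$ has degree $2$ and weight $p$ \cite[Chapter I.4]{jantzen03}.  (When $p=2$ we have $\tau=\lambda^2$.)

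The summands $C_{pj}$ form a graded $\E_\infty$-algebra $C'$, with $C_{pj}$ placed in weight $j$, and the underlying algebra of $C'$ maps to $\RG(\alpha_p,k)$.  No class $\tau^i\lambda$ has weight divisible by $p$.  So the weight $j$ part of $C'$ has cohomology $k\tau^j$, in degree $2j$.

Call a graded object \emph{pure} if its weight $j$ part has cohomology only in degree $2j$, for all $j$.  Pure objects form a full symmetric monoidal subcategory.  Its mapping spaces are discrete, since there are no negative extensions between vector spaces.  Cohomology therefore identifies it with the ordinary symmetric monoidal category of evenly graded vector spaces.  It follows that a pure $\E_\infty$-algebra is determined, up to equivalence, by its cohomology ring.

Both $C'$ and $k[t]$, with $t$ in weight $1$ and degree $2$, are pure.  Hence they are equivalent, and we obtain an $\E_\infty$-map $k[t]\to\RG(\alpha_p,k)$ with $t\mapsto\tau$.  Its adjoint is an equivariant $\E_\infty$-map $\epsilon:k[t]\to k$.  Condition (b) holds by construction, and (a) holds for degree reasons.
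\end{proof}

\subsection{The group $C_p$}

For $C_p$ there is no such weight grading.  We instead adjoin a polynomial variable, and identify it with the periodicity class up to a nilpotent error.  The following result lets us do so multiplicatively.

\begin{theorem}[{Burklund \cite[Theorem 1.5]{burklund}}]\label{thm:burklund}
Let $\mathscr{C}$ be a stably symmetric monoidal $\infty$-category, and let $v:I\to\unit$ be a map whose cofiber $\unit/v$ admits a right unital multiplication.  Then, for each finite $n$, the cofiber $\unit/v^{n+1}$ admits an $\E_n$-algebra structure whose unit is the canonical map from $\unit$.
\end{theorem}

A right unital multiplication is a retraction of the map $\unit/v\to\unit/v\ot\unit/v$ induced by $\unit\to\unit/v$.  One exists as soon as $v$ acts null-homotopically on $\unit/v$.

\begin{proposition}\label{prop:cyclic}
The cyclic group $C_p$ admits a strict $\E_n$-class for each finite $n$.
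\end{proposition}

\begin{proof}
Let $s$ be a variable of degree $2$, and consider the $\E_\infty$-algebra
\[
R=k[s]\ot C^\ast(BS^1;k),\qquad H^\ast(R)=k[s,u],\quad \deg(u)=2.
\]
Take $v=s-u:R[-2]\to R$ in $\Mod_R$.  The cofiber $R/v$ has cohomology $k[s,u]/(s-u)$.  Mapping out of its two cells gives an exact sequence
\[
H^3(R/v)\to[(R/v)[-2],R/v]_R\to H^2(R/v).
\]
The left term vanishes, and multiplication by $v$ has image $0$ in the right term.  So $v$ acts null-homotopically on $R/v$.  By Theorem \ref{thm:burklund}, $K=R/v^{q}$ is an $\E_n$-algebra in $\Mod_R$ for $q=n+1$.

The inclusion $C_p\subset S^1$ gives an $\E_\infty$-map $C^\ast(BS^1;k)\to\RG(C_p,k)$, which sends $u$ to a non-nilpotent class $\bar{u}\in H^2(C_p,k)$.  Together with the unit $k[s]\to\RG(C_p,k[s])$ it determines an $\E_\infty$-map $R\to\RG(C_p,k[s])$, and so by adjunction an $\E_\infty$-map $\triv(R)\to k[s]$ in $\mathscr{D}(C_p)$.  We apply the exact symmetric monoidal functor
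\[
k[s]\ot_{\triv(R)}\triv(-):\Mod_R\to\Mod_{k[s]}(\mathscr{D}(C_p))
\]
to $K$.  The result is an equivariant $\E_n$-algebra $L$ with an $\E_n$-map $k[s]\to L$, which presents $L$ as the cofiber of multiplication by $(s-\bar{u})^q$ on $k[s]$.

The class $\bar{u}$ vanishes when the action is forgotten, and a monic polynomial in $s$ is a non-zero-divisor.  So the map $k[s]\to L$ induces algebra isomorphisms
\[
H^\ast(L)=k[s]/(s^q)\quad\text{and}\quad\HH^\ast(C_p,L)=H^\ast(C_p,k)[s]/(s-\bar{u})^q.
\]
The class $s$ is not nilpotent in the second algebra, as we see by specializing $s$ to $\bar{u}$.  Hence the composite $k[t]\to k[s]\to L$, with $t\mapsto s^q$, is a strict $\E_n$-class.
\end{proof}

\section{Equalizers with non-Noetherian derived invariants}
\label{sect:equalizers}

\subsection{Two maps attached to a strict class}

Fix a finite group scheme $F$ and a strict $\E_n$-class $\epsilon:k[t]\to L$, with $\deg(t)=2d$.  Take
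\[
P=k[z,w]\quad\text{and}\quad Q=k[y]\ot L,\qquad\deg(y)=\deg(w)=2d,\quad\deg(z)=4d.
\]
We have two maps of graded commutative algebras $P\to k[y]\ot k[t]$ which send $w$ to $0$, and send $z$ to $y^2$ and to $y^2+ty$ respectively.  We compose with $id\ot\epsilon$ to obtain equivariant $\E_n$-maps
\[
f,g:P\to Q.
\]
By Definition \ref{def:strict}(a), $f$ and $g$ induce the same map on cohomology, and $H^\ast(Q)$ is a finite $P$-module via this map.

Write $\Lambda=H^\ast(F,k)$ and $\Lambda_L=\HH^\ast(F,L)$.  On hypercohomology $f$ and $g$ induce the $\Lambda$-algebra maps
\[
f_\ast,g_\ast:\Lambda[z,w]\to\Lambda_L[y],\qquad f_\ast\Phi=\Phi(y^2,0),\quad g_\ast\Phi=\Phi(y^2+\tau y,0).
\]
Forgetting the action gives the reduction map $\Lambda[z,w]\to k[z,w]$.  We take
\[
N=k\oplus wk[z,w]\subset k[z,w].
\]
This domain is not Noetherian.  Indeed, for the maximal ideal $J=wk[z,w]$, the elements $wz^i$ are linearly independent in $J/J^2$.

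\begin{lemma}\label{lem:equal}
The subalgebra $\{\Phi\in\Lambda[z,w]:f_\ast\Phi=g_\ast\Phi\}$ has image $N$ in $k[z,w]$.
\end{lemma}

\begin{proof}
The subalgebra contains $N$, as both maps annihilate $w$.  For the other inclusion, take a homogeneous $\Phi$ with $f_\ast\Phi=g_\ast\Phi$, and write $\Phi(z,0)=\sum_{m}a_mz^m$ with each $a_m\in\Lambda$ homogeneous.  We must show that no $a_m$ with $m\geq 1$ is a nonzero scalar.

Since $\tau$ is not nilpotent, there is a homogeneous prime $\mathfrak{p}\subset\Lambda_L$ which does not contain $\tau$.  Suppose that some $a_m$ with $m\geq 1$ has nonzero image in the domain $\Lambda_L/\mathfrak{p}$, and take the least such $m$.  Over this domain we have
\[
\sum_{j\geq m}a_jy^{2j}=\sum_{j\geq m}a_jy^j(y+\tau)^j.
\]
The coefficient of $y^m$ is $0$ on the left, and is $a_m\tau^m\neq 0$ on the right.  This is a contradiction.  So all $a_m$ with $m\geq 1$ map into $\mathfrak{p}$, and none of them is a nonzero scalar.
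\end{proof}

\subsection{The equalizer}

\begin{proposition}\label{prop:equalizer}
Let $A$ be the homotopy equalizer of $f$ and $g$ in $F$-equivariant $\E_n$-algebras.  Then $H^\ast(A)$ is finitely generated, and $\HH^\ast(F,A)$ surjects onto $N$.
\end{proposition}

\begin{proof}
In $\mathscr{D}(F)$ the object $A$ is the fiber of $f-g:P\to Q$.  This map vanishes on cohomology, so we have an exact sequence of $H^\ast(A)$-modules
\[
0\to H^{\ast-1}(Q)\to H^\ast(A)\to P\to 0.
\]
Here $H^\ast(A)$ acts on the left term through $P$ and $f$.  As $H^\ast(Q)$ is finite over $P$, the algebra $H^\ast(A)$ is generated by lifts of $z$ and $w$ together with finitely many classes from the left term.

By the long exact sequence on hypercohomology, the algebra map $\HH^\ast(F,A)\to\Lambda[z,w]$ has image $\ker(f_\ast-g_\ast)$.  This kernel surjects onto $N$ by Lemma \ref{lem:equal}.
\end{proof}

\subsection{Removing the odd cohomology}

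The equalizer has cohomology in odd degrees.  For $\alpha_p$ this can be avoided, by recording a non-equivariant homotopy between the two maps.

\begin{proposition}\label{prop:even}
There is an $\alpha_p$-equivariant $\E_\infty$-algebra $A$, with finitely generated cohomology concentrated in even degrees, and a surjection of algebras $H^\ast(A)\to k[z,w]$ for which the composite
\[
\HH^\ast(\alpha_p,A)\to H^\ast(A)\to k[z,w]
\]
has image $N$.
\end{proposition}

\begin{proof}
We use the strict class of Proposition \ref{prop:alpha}, so that $Q=k[y]$ has trivial action.  Replace $f$ with $\triv(Ug)$.  On cohomology $Ug$ sends $z$ to $y^2$ and $w$ to $0$, so this replacement changes neither $H^\ast(f)$ nor $f_\ast$.  We now have $Uf\simeq Ug$ as $\E_\infty$-maps.

Let $\Ind$ be the right adjoint to $U$, and consider the unit
\[
\eta:Q\to\Ind(UQ)=\O(\alpha_p)\ot Q.
\]
The composites $\eta f$ and $\eta g$ are adjoint to $Uf$ and $Ug$, and so are homotopic.  Hence $f$ and $g$ are the two components of an equivariant $\E_\infty$-map
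\[
h:P\to D,\qquad D=Q\times_{\Ind(UQ)}Q.
\]
We define $A$ as the homotopy pullback $P\times_DQ$ of $h$ and the diagonal $\Delta:Q\to D$.

By the Mayer--Vietoris sequence for $D$, the diagonal identifies $Q$ with $H^{\rm ev}(D)$.  The odd part $H^{\rm odd}(D)$ is the finite $Q$-module $(\O(\alpha_p)/k)\ot Q$, with degrees raised by one.  The Mayer--Vietoris sequence for $A$ then reduces to
\[
0\to H^{\rm odd}(D)[-1]\to H^\ast(A)\to P\to 0.
\]
So $H^\ast(A)$ is concentrated in even degrees.  It acts on the left term through $P$ and $f$, and is therefore finitely generated as in Proposition \ref{prop:equalizer}.

On hypercohomology $\eta$ induces the surjection $\Lambda[y]\to k[y]$.  So the two projections embed $\HH^\ast(\alpha_p,D)$ into $\Lambda[y]\times\Lambda[y]$.  A class $\Phi\in\Lambda[z,w]$ lifts to $\HH^\ast(\alpha_p,A)$ precisely when $h_\ast\Phi$ lies in the image of $\Delta_\ast$.  By the above embedding this happens precisely when $f_\ast\Phi=g_\ast\Phi$.  We conclude by Lemma \ref{lem:equal}.
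\end{proof}

\section{The classification}
\label{sect:main}

We now assemble the above results.

\begin{theorem}\label{thm:main}
Let $G$ be an affine group scheme of finite type over $k$.
\begin{enumerate}
\item $G$ has cohomological finite generation for $\E_\infty$-algebras if and only if its identity component $G^0$ is linearly reductive.
\item For $2\leq n<\infty$, $G$ has cohomological finite generation for $\E_n$-algebras if and only if $G$ is linearly reductive.
\end{enumerate}
Whenever the property fails, there is a counterexample $A$ for which $\HH^\ast(G,A)$ is not Noetherian even modulo nilpotents.  In case \textup{(1)} one can also take $H^\ast(A)$ to be concentrated in even degrees.
\end{theorem}

\subsection{Preliminaries for Theorem \ref{thm:main}: Subgroups of order $p$}

Linear reductivity is insensitive to field extension.  Over an algebraically closed field of characteristic $p$ we have the following two facts \cite[IV, \S 3, 3.6 and 3.7]{demazuregabriel70}.  First, $G$ is linearly reductive if and only if $G^0$ is diagonalizable and $G/G^0$ has order prime to $p$.  Second, a connected group scheme which contains no copy of $\alpha_p$ is diagonalizable.

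\begin{lemma}\label{lem:subgroup}
If $G^0$ is not linearly reductive, then $G_{k'}$ contains $\alpha_p$ for some finite extension $k'/k$.  If $G^0$ is linearly reductive and $G$ is not, then $G_{k'}$ contains $C_p$ for some finite extension $k'/k$.
\end{lemma}

\begin{proof}
A closed embedding over $\bar{k}$ descends to a finite extension, so we may work over $\bar{k}$.  The first claim is immediate from the facts above.  In the second case $G/G^0$ has an element of order $p$.  Lift it to $\gamma\in G(\bar{k})$.  The unipotent part of $\gamma$ has the same image in $G/G^0$, and so is a nontrivial element of $p$-power order.  Some power of it has order $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The conditions in (1) and (2) are sufficient by Proposition \ref{prop:positive}.

Suppose that $G^0$ is not linearly reductive, and choose $\alpha_p\subset G_{k'}$ as in Lemma \ref{lem:subgroup}.  We apply Proposition \ref{prop:even} over $k'$, and then Lemma \ref{lem:induce}.  This gives a $G$-equivariant $\E_\infty$-algebra $A$, with finitely generated cohomology concentrated in even degrees, and a surjection of rings
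\begin{equation}\label{eq:surj}
\HH^\ast(G,A)\to k'\oplus wk'[z,w].
\end{equation}
The target is a non-Noetherian domain.  So $\HH^\ast(G,A)$ is not Noetherian modulo nilpotents, and in particular is not finitely generated.  This proves (1).  As $A$ is also an $\E_n$-algebra for each finite $n$, it proves (2) for such $G$ as well.

Suppose finally that $G^0$ is linearly reductive and $G$ is not, and fix a finite $n$.  Choose $C_p\subset G_{k'}$ as in Lemma \ref{lem:subgroup}.  Proposition \ref{prop:cyclic} provides a strict $\E_n$-class for $C_p$ over $k'$.  By Proposition \ref{prop:equalizer} and Lemma \ref{lem:induce} we obtain a $G$-equivariant $\E_n$-algebra $A$ with finitely generated cohomology, and again a surjection \eqref{eq:surj}.  This completes the proof of (2).
\end{proof}

\end{document}
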